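\documentclass[aps,nofootinbib,onecolumn,prd,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{A cosmological singularity theorem for Born-Infeld determinantal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Born-Infeld determinantal gravity is known to have singular isotropic universes for some values of its parameters, while for others it replaces the Big Bang by a de Sitter stage. We prove that no choice of the parameters makes spatially flat cosmology regular. Every diagonal Bianchi I universe that goes through a low energy expanding stage is past geodesically incomplete if its perfect fluid obeys $\rho>0$ and $\rho+p\ge0$. For $p=w\rho$ with $-1<w<2/3$, almost every such universe begins at a curvature singularity or at a degeneration of the determinant in the action. In particular, a past-eternal stage of dust or radiation with generic shear, however small, has unbounded curvature at a finite affine distance. The bound $2/3$ is sharp. We also classify the isotropic singularities over the whole parameter space, and show that shear produces Sudden singularities in the model originally proposed as regular. Spatial flatness is essential: the same model has closed universes that are periodic and complete.
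\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) predicts that the Universe had a singular beginning, and the singularity theorems show that this prediction is not an artefact of isotropy \cite{HE}. A modified theory that is meant to remove the Big Bang should therefore be tested beyond the Friedmann-Lema\^itre-Robertson-Walker (FLRW) models.

Many such theories borrow the square root action of Born-Infeld electrodynamics \cite{BI} (see Ref.~\cite{review} for a review). Born-Infeld determinantal gravity, due to Ferraro and Fiorini \cite{FF,F13}, builds this action from the Weitzenb\"ock torsion and has second order field equations. It contains a scale $\lambda$ and two free dimensionless parameters. Flat FLRW models depend on them through two linearly related constants $A$ and $B$. For $B=0$ and $\lambda>0$, Fiorini found that a de Sitter stage of infinite duration takes the place of the Big Bang \cite{F13}.

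Bouhmadi-L\'opez, Chen and Chen \cite{BCC} then showed that the theory can be singular. They treated three FLRW cases with $AB=0$ and found Sudden, Big Freeze, Big Bang and Big Rip singularities. The case $A=B$ was studied in Refs.~\cite{Jana,F16,YZL} and has a Sudden singularity for $\lambda>0$. The Schwarzschild geometry also survives in the theory \cite{FV}. On the other hand, Yang, Zhang and Liu \cite{YZL} found that linear tensor modes remain bounded on the de Sitter stage for a range of parameters. These works leave open whether some region of the parameter space gives a regular cosmology. Bianchi I models have been studied in related theories \cite{ST,BHOR}, but we know of no such study for the general determinantal action.

In this paper we answer this question for Bianchi I universes, for all values of the parameters and without treating the shear as small. The recent incompleteness theorems for Bianchi I metrics \cite{GHS,ZZ} do not apply, because they require the null convergence condition, which ordinary matter can violate in this theory. Our proof uses instead the conserved ordering of the three expansion rates. We distinguish the following kinds of singular behaviour:
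\begin{itemize}
\item Finite time singularities \cite{NOT,Barrow}. At a Big Bang, Big Freeze or Big Rip the Hubble rate diverges, and the scale factor tends to zero, a positive constant or infinity, respectively. At a Sudden singularity the scale factors and Hubble rates stay finite, but the time derivative of a Hubble rate is unbounded.
\item Past incompleteness. A causal geodesic of the metric has finite affine length towards the past.
\item Curvature singularity. The Riemann tensor is unbounded in a parallelly propagated frame along an incomplete causal geodesic \cite{HE}. This can happen even if all scalar invariants are bounded, and it forbids a $C^2$ extension of the metric through the end of that geodesic.
\end{itemize}

Section~II presents the theory and derives its Bianchi I equations. Section~III completes the isotropic classification begun in Ref.~\cite{BCC}. Section~IV proves the incompleteness theorem, and section~V determines the nature of the singularity and tests the hypotheses. We conclude in section~VI.

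\section{The theory and its Bianchi I equations}

In four dimensions, with $8\pi G=c=1$ and signature $(+,-,-,-)$, the action is \cite{F13}
\begin{align}
I&=\frac{\lambda}{2}\int d^4X\Big[\sqrt{|g_{\mu\nu}+2\lambda^{-1}F_{\mu\nu}|}-\sqrt{|g_{\mu\nu}|}\Big],\\
F_{\mu\nu}&=\alpha {S_\mu}^{\sigma\rho}T_{\nu\sigma\rho}+\beta {S_{\sigma\mu}}^\rho {T^\sigma}_{\nu\rho}+\gamma g_{\mu\nu}T .
\label{F}
\end{align}
Here $T^a=de^a$ is the torsion of the vierbein, $T={S_\rho}^{\mu\nu}{T^\rho}_{\mu\nu}$, and
\begin{equation}
{S_\rho}^{\mu\nu}=\tfrac14({T_\rho}^{\mu\nu}-{T^{\mu\nu}}_\rho+{T^{\nu\mu}}_\rho)
+\tfrac12\delta^\nu_\rho{T_\sigma}^{\sigma\mu}-\tfrac12\delta^\mu_\rho{T_\sigma}^{\sigma\nu}.
\end{equation}
The GR limit requires $\alpha+\beta+4\gamma=1$. We set $\zeta=\beta-\alpha$ and
\begin{equation}
A=\frac{6(\beta+2\gamma)}{\lambda}=\frac{3(1+\zeta)}{\lambda},\qquad
B=\frac{2(2\alpha+\beta+6\gamma)}{\lambda}=\frac{3-\zeta}{\lambda},\qquad
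C=\frac{2\alpha+\beta}{\lambda}.
\end{equation}
Thus $A+3B=12/\lambda$, and $(\lambda,\zeta,C)$ are independent parameters.

We take the diagonal frame $e^0=dt$, $e^i=a_i(t)dX^i$ and a comoving perfect fluid. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$ and spatial indices are not summed implicitly. Let
\begin{equation}
H_i=\frac{\dot a_i}{a_i},\qquad \theta=\sum_iH_i,\qquad V=a_1a_2a_3,\qquad y_k=H_iH_j,\qquad x=\frac13\sum_ky_k,
\end{equation}
so that $\theta^2=|\bm H|^2+6x$. The independent frame components are ${T^i}_{0i}=H_i$ and ${S_i}^{0i}=(H_i-\theta)/2$. With one index raised, the three tensors in Eq.~\eqref{F} are diagonal. Their time and $k$th entries are, respectively,
\begin{equation}
(0,\;y_k-3x),\qquad \big(-3x,\;\tfrac12(y_k-3x)\big),\qquad(-6x,\;-6x).
\end{equation}
The eigenvalues of $\delta^\mu_\nu+2\lambda^{-1}{F^\mu}_\nu$ are therefore
\begin{equation}
U_0=1-Ax,\qquad U_k=1-Bx+C(y_k-x),\qquad \sum_{\mu=0}^3 U_\mu=4-\frac{12x}{\lambda}.
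\label{U}
\end{equation}
As in Ref.~\cite{BCC}, a solution must keep the signature of this tensor, so all $U_\mu>0$. The scale factors are of class $C^2$.

Define
\begin{equation}
W=\sqrt{U_0U_1U_2U_3},\qquad \ell=\frac\lambda2(W-1),\qquad P_i=\frac{\partial\ell}{\partial H_i},\qquad s=4-\sum_\mu\frac1{U_\mu}.
\end{equation}
With a lapse $N$, the gravitational Lagrangian is $NV\ell(\bm H/N)$. Varying $N$ and $a_i$ gives
\begin{equation}
\rho=\ell-\bm H\cdot\bm P,\qquad \dot P_i+\theta P_i=\ell+p .
\label{eom}
\end{equation}
These imply $\dot\rho=-\theta(\rho+p)$. The off-diagonal field equations hold identically, because the configuration is invariant under each reflection $X^i\to-X^i$ combined with the constant Lorentz transformation $e^i\to-e^i$. Each $U_\mu-1$ is homogeneous of degree two in $\bm H$, so
\begin{equation}
\bm H\cdot\bm P=\frac\lambda2Ws,\qquad
E\equiv1+\frac{2\rho}\lambda=W(1-s)=W\Big(\sum_\mu\frac1{U_\mu}-3\Big).
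\label{E}
\end{equation}
The momenta are
\begin{equation}
P_i=-(m_jH_k+m_kH_j),\qquad
m_k\equiv-\frac{\partial\ell}{\partial y_k}=\frac{\lambda W}4\Big[\frac A{3U_0}+\frac{B+C}3\sum_{l=1}^3\frac1{U_l}-\frac C{U_k}\Big].
\label{P}
\end{equation}
From $U_i-U_j=-CH_k(H_i-H_j)$ we get $m_i-m_j=-\lambda C^2WH_k(H_i-H_j)/(4U_iU_j)$. The differences of the momenta therefore factorise:
\begin{equation}
P_i-P_j=(H_i-H_j)\,G_k=\frac{c_{ij}}V,\qquad G_k\equiv m_k-\frac{\lambda C^2WH_k^2}{4U_iU_j}.
\label{G}
\end{equation}
The $c_{ij}$ are constants by Eq.~\eqref{eom}. Conservation laws of this type are familiar in Bianchi I cosmology (see, e.g., Ref.~\cite{dCWE}). As a check, in the isotropic limit $4G_k/(\lambda W)$ equals the kinetic coefficient $F_2$ of the tensor modes in Ref.~\cite{YZL}.

The mean momentum $\bar P=\frac13\sum_iP_i$ satisfies
\begin{equation}
-3\bar P=\sum_km_k(H_i+H_j).
\label{Pbar}
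\end{equation}
Averaging Eq.~\eqref{eom} gives the analogue of the Raychaudhuri equation,
\begin{equation}
\frac{d\bar P}{dt}=\Sigma+\rho+p,\qquad
\Sigma\equiv\bm H\cdot\bm P-\theta\bar P=\frac13\sum_{i<j}(H_i-H_j)(P_i-P_j).
\label{Ray}
\end{equation}

We will also need an inequality that holds whenever $Bx=0$. In that case $U_1+U_2+U_3=3$, so $Q\equiv\sqrt{U_1U_2U_3}\le1$. The elementary bound $(\sum_{i<j}U_iU_j)^2\ge3Q^2\sum_kU_k$ then gives
\begin{equation}
Q\sum_{k=1}^3\frac1{U_k}\ge3,\qquad E\ge\frac Q{\sqrt{U_0}}+3(1-Q)\sqrt{U_0}.
\label{ineq}
\end{equation}

\section{Isotropic singularities over the whole parameter space}

For $H_i=H$ we have $x=H^2$ and $U_k=U=1-Bx$. Equation~\eqref{E} reduces to the Friedmann equation of Ref.~\cite{F13},
\begin{equation}
E=\sqrt{\frac U{U_0}}\,\big(1+2Bx-3ABx^2\big),\qquad \frac{d\rho}{dx}=\frac{\lambda K(x)}{4\sqrt{U_0^3U}},
\label{Fried}
\end{equation}
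where\footnote{The term $19AB^2x^2$ agrees with Ref.~\cite{YZL}. It is missing from the expression printed in Ref.~\cite{BCC}, which does not affect the examples with $AB=0$ treated there.}
\begin{equation}
K(x)=A+3B-(14AB+6B^2)x+(9A^2B+19AB^2)x^2-12A^2B^2x^3.
\end{equation}
Let $p=w\rho$ with constant $w\ne-1$. We follow the expanding branch that starts at $x=0$ towards increasing density, that is, to the past if $w>-1$ and to the future if $w<-1$.

If $K$ has a first zero while $U_0,U>0$, it is reached at a finite density with $H\neq0$, and hence in a finite time. There $\dot H=-\frac32(1+w)\rho/(d\rho/dx)$ diverges, so this is a Sudden singularity. The problem is thus to locate the zeros of $K$. The result is Table~\ref{tab}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
Sign of $\lambda$ & Range of $\zeta=\beta-\alpha$ & High density behaviour\\ \hline
$\lambda>0$ & $\zeta\le\zeta_*$ & Sudden singularity\\
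$\lambda>0$ & $\zeta>\zeta_*$ & de Sitter stage, $H^2\to1/A$\\
$\lambda<0$ & $\zeta<-1$ or $\zeta>3$ & Sudden singularity\\
$\lambda<0$ & $-1\le\zeta<3$ & Big Bang ($w>-1$) or Big Rip ($w<-1$)\\
$\lambda<0$ & $\zeta=3$ & Big Freeze
\end{tabular}
\end{ruledtabular}
\caption{Flat FLRW universes connected to the GR limit. The threshold $\zeta_*\simeq0.529$ is defined in Eq.~\eqref{zstar}. The cases in Ref.~\cite{BCC} are $\zeta=-1$ with either sign of $\lambda$, and $\zeta=3$ with $\lambda<0$.}
\label{tab}
\end{table}

\subsection{$\lambda>0$}

If $\zeta\le0$, then $B>0$ and $B\ge A$. The function $E$ initially increases from $1$ but tends to $0$ as $x\to1/B$. Hence $K$ has a zero.

If $\zeta>0$, then $A>0$, $r\equiv B/A\in(-1/3,1)$, and $z\equiv Ax$ ranges over $[0,1)$. Since $E\to\infty$ as $z\to1$, the branch reaches a de Sitter stage exactly when $K$ has no zero in this range. For $r\le0$,
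\begin{equation}
K/A=1-3|r|+|r|z(14-6|r|-9z)+r^2z^2(19-12z)>0 .
\end{equation}
For $0<r<1$ we use $\tau=rU_0/U$, which decreases from $r$ to $0$. Substituting $U=(1-r)/(1-\tau)$ and $U_0=\tau U/r$ gives
\begin{equation}
K=\frac{AU^3}{r(1-r)}\Big[3\tau^2(3+\tau)-r(6\tau^2+7\tau-1)\Big].
\end{equation}
So $K\le0$ if and only if $6\tau^2+7\tau>1$ and $r\ge R(\tau)$, where
\begin{equation}
R(\tau)=\frac{3\tau^2(3+\tau)}{6\tau^2+7\tau-1},\qquad
R'(\tau)=\frac{6\tau(3\tau^3+7\tau^2+9\tau-3)}{(6\tau^2+7\tau-1)^2}.
\end{equation}
On that range $R$ is smallest at the unique positive root $\tau_*\simeq0.270$ of $3\tau^3+7\tau^2+9\tau-3$. Put
\begin{equation}
r_*=R(\tau_*)\simeq0.539,\qquad \zeta_*=\frac{3(1-r_*)}{1+3r_*}\simeq0.529 .
\label{zstar}
\end{equation}
For $r<r_*$, that is $\zeta>\zeta_*$, $K$ is positive. For $r\ge r_*$ the value $\tau_*<r$ is attained and $K\le0$ there, so $K$ has a zero.

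\subsection{$\lambda<0$}

Now $K(0)<0$ and $E$ initially decreases. If $\zeta<-1$, then $A>0>B$ and $E\to+\infty$ as $x\to1/A$, so $K$ has a zero. If $\zeta>3$, then $A<0<B$, and $K$ has a zero because
\begin{equation}
K\Big(\frac1{3B}\Big)=\frac{(A-B)(5A-9B)}{9B}>0 .
\end{equation}
If $-1\le\zeta\le3$, then $A,B\le0$ and no coefficient of $K$ is positive. The branch then extends to $x\to\infty$. For $-1<\zeta<3$, Eq.~\eqref{Fried} gives $\rho\simeq\frac32|\lambda|\sqrt{AB^3}\,H^4$, so $a\propto|t-t_s|^{4/[3(1+w)]}$ near a finite time $t_s$. The two endpoints were treated in Ref.~\cite{BCC}. At $\zeta=-1$ one has $\rho\propto H^3$ and $a\propto|t-t_s|^{1/(1+w)}$. At $\zeta=3$ the Hubble rate diverges as $\rho\to|\lambda|/2$. This completes the table.

\section{Past incompleteness of Bianchi I universes}

We consider universes that are expanding at low energy at some time $t_0$. We label the axes so that $H_1\ge H_2\ge H_3$ at that time, and call the data $\bm H(t_0)$ \emph{admissible} if
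\begin{equation}
|\bm H|<\eta,\qquad\theta>0,\qquad\rho>0 .
\end{equation}
Here $\eta>0$ depends only on the parameters of the theory. The ratio of shear to expansion need not be small. Since $\rho=3x+O(|\bm y|^2)$ and $m_k=1+O(|\bm y|)$, we can fix $\eta$ so that the following hold at $t_0$.
\begin{itemize}
\item[(a)] All $G_k>0$, $Q>1/2$, and the matrix $M=\partial\bm P/\partial\bm H$ is invertible. Indeed $G_k=Q=1$ at $\bm H=0$, where $M$ has eigenvalues $-2,1,1$.
\item[(b)] $\bar P<0$. Indeed $\rho\ge0$ and $\theta>0$ give $\theta\ge|\bm H|/2$, while $\bar P=-2\theta/3+O(|\bm H|^3)$.
\item[(c)] If two rates coincide, then $H_2>0$. This is clear for $H_1=H_2$. If $H_2=H_3\le0$, then $\theta>0$ gives $3x\le-3H_2^2$, while $|\bm y|^2=O(H_2^2|\bm H|^2)$, so $\rho\le0$.
\end{itemize}
If two rates coincide at $t_0$, they coincide near $t_0$ by Eq.~\eqref{G}. For such data we consider solutions that keep this symmetry, as every analytic solution does. Solutions are continued to the past as far as possible.

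\medskip\noindent\textbf{Theorem 1.} \emph{Let $\lambda\neq0$, $\zeta$ and $C$ be arbitrary. Consider a solution with admissible data whose fluid satisfies $\rho>0$ and $\rho+p\ge0$, and let $\bar P(t_0)\le-\pi_0<0$. There is $h>0$, depending only on the parameters and on $\pi_0$, such that}
\begin{equation}
H_1(t)\ge h\qquad\text{for all }t\le t_0 .
\label{h}
\end{equation}
\emph{Every timelike or null geodesic with nonzero momentum along the first axis is past incomplete.}
\medskip

The last statement follows from Eq.~\eqref{h} by the kinematic argument of Borde, Guth and Vilenkin \cite{BGV}. A causal geodesic with affine parameter $u$ and conserved momentum $q_1$ has $dt/du\ge|q_1|/a_1$. Its affine length before $t_0$ is thus at most $a_1(t_0)/(h|q_1|)$.

To prove Eq.~\eqref{h}, suppose that $H_i>H_j$ at $t_0$. Then $c_{ij}>0$ by (a), so neither factor in Eq.~\eqref{G} can ever vanish:
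\begin{equation}
H_i(t_0)>H_j(t_0)\quad\Longrightarrow\quad H_i>H_j\ \text{ and }\ G_k>0\ \text{ at all times}.
\label{order}
\end{equation}
It follows that $\Sigma\ge0$ at all times. By Eq.~\eqref{Ray}, $\bar P$ is nondecreasing, so
\begin{equation}
\bar P\le-\pi_0\qquad\text{for }t\le t_0 .
\label{mono}
\end{equation}
It remains to turn this bound on a momentum into a bound on an expansion rate. This step depends on the sign of $\lambda$.

\subsection{$\lambda>0$}

We first show that
\begin{equation}
H_1+H_2>0,\qquad\text{and hence}\qquad|H_2|\le H_1 .
\label{H12}
\end{equation}
If the three rates are distinct, then $m_k\ge G_k>0$ for every $k$. Equations~\eqref{Pbar} and \eqref{mono} force the largest of the sums $H_i+H_j$ to be positive. If two rates coincide, $H_2=0$ would give $\bm y=0$ and $\rho=0$, so $H_2$ stays positive by (c).

Suppose now that no $h$ exists. Then there is a sequence of states, possibly on different solutions, that obey Eq.~\eqref{mono} and have $H_1\to0$ and $H_2\to0$. If $H_3$ were bounded along a subsequence, we would have $\bm y\to0$, $m_k\to1$ and $-3\bar P=2H_3+o(1)\le o(1)$, contrary to Eq.~\eqref{mono}. Hence $H_3\to-\infty$.

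Far along the sequence we then have $\theta<0$ and $H_2>H_3$, so $m_1\ge G_1>0$. Moreover $\bm H\cdot\bm P=\theta\bar P+\Sigma>0$, which means $s>0$. Therefore
\begin{equation}
U_\mu>\tfrac14,\qquad|m_k|\le\const\cdot W .
\label{mW}
\end{equation}
After passing to a subsequence, one of three cases holds.

\subsubsection{$C=0$}
All the $m_k$ equal $m_1$. Then $-3\bar P=2m_1\theta<0$, contrary to Eq.~\eqref{mono}.

\subsubsection{$C\ne0$ and $H_1>H_2$}
Here $G_3>0$. Using Eq.~\eqref{mW} and $|y_k|\le H_1|H_3|$, we find
\begin{equation}
C^2H_3^2\le\const\cdot U_1U_2\le\const\cdot(1+H_1|H_3|)^2 .
\end{equation}
This is impossible when $H_1\to0$ and $|H_3|\to\infty$.

\subsubsection{$C\ne0$ and $H_1=H_2$}
Here $y_1=y_2<0$, $y_3=H_1^2\to0$ and $m_1=m_2>0$. Equation~\eqref{Pbar} gives
\begin{equation}
\tfrac32\pi_0\le m_1(H_1+H_3)+m_3H_1\le\const\cdot WH_1 .
\label{lrs}
\end{equation}
Thus $W\to\infty$, which requires $y_1\to-\infty$. Write $U_\mu=1+\kappa_\mu y_1+o(1)$. By the last relation in Eq.~\eqref{U}, the constants $\kappa_\mu$ are not all zero. Since $U_\mu>0$, each $U_\mu$ tends to $1$ or to $+\infty$, and at least one diverges. Hence $\lim s\ge1$.

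On the other hand, multiplying the first inequality in Eq.~\eqref{lrs} by $H_1$ gives $-m_1y_1<(m_1+m_3)y_3$. Then
\begin{equation}
\frac\lambda2Ws=\bm H\cdot\bm P=-4m_1y_1-2m_3y_3<(4m_1+2m_3)y_3\le\const\cdot WH_1^2 .
\end{equation}
So $s\to0$, a contradiction. This proves Eq.~\eqref{h} for $\lambda>0$.

\subsection{$\lambda<0$}

At $x=0$ we have $U_0=1$, and Eq.~\eqref{ineq} gives $E\ge3-2Q\ge1$. For $\lambda<0$ this means $\rho\le0$, so the solution never meets $x=0$. Near $\bm y=0$ the density increases with each $y_k$, so admissible data have $x>0$. Therefore $x>0$ and $\theta>|\bm H|$ at all times. Since $\bar P$ is continuous and vanishes at $\bm H=0$, Eq.~\eqref{mono} bounds $|\bm H|$ away from zero. Then $H_1\ge\theta/3$ gives Eq.~\eqref{h}, and the proof is complete.

\section{The nature of the singularity}

Incompleteness alone can be harmless, as the flat slicing of de Sitter space shows. We now prove that here it is generically not. From now on $p=w\rho$ with constant $w>-1$, so $\rho\propto V^{-(1+w)}$. ``Almost all'' refers to Lebesgue measure on the data $\bm H(t_0)$. We will use the Kretschmann scalar,
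\begin{equation}
\mathcal K=4\sum_i\Big(\frac{\ddot a_i}{a_i}\Big)^2+4\sum_ky_k^2 .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Let the parameters be arbitrary and the data admissible.}
\begin{itemize}
\item[(i)] \emph{If $-1<w<2/3$, $H_1(t_0)>H_2(t_0)$ and the solution exists for all $t\le t_0$, then it has a curvature singularity along a past incomplete null geodesic.}
\item[(ii)] \emph{For each $w>-1$ and almost all data, if the solution begins at a finite time $t_s$, then as $t\to t_s$ either $\mathcal K$ is unbounded or $\liminf\min_\mu U_\mu=0$.}
\end{itemize}
\emph{Thus, for $-1<w<2/3$, almost every solution begins at a curvature singularity or at a degeneration of $g_{\mu\nu}+2\lambda^{-1}F_{\mu\nu}$.}

\subsection{Infinite cosmic time}

We prove (i) by contradiction, assuming that there is no such singularity. The null geodesics along the first axis reach $t=-\infty$ at finite affine distance, so $\mathcal K$ must be bounded. Then $\bm y$, $W$ and $\ddot a_i/a_i$ are bounded.

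For $\lambda<0$ this is already impossible. The expansion $\theta$ is bounded away from zero, so $V\to0$ and $\rho\to\infty$, whereas $E\ge-3W$ bounds $\rho$.

Let $\lambda>0$. The rate $H_1$ is bounded above, since otherwise $\dot H_1=-H_1^2+O(1)$ would make it diverge at a finite earlier time. Together with Eq.~\eqref{h}, this shows that the affine parameter $u=\int_{-\infty}^ta_1dt$ satisfies $u\asymp a_1$. The symbol $\asymp$ means that the ratio lies between two positive constants.

We use the tidal test of Refs.~\cite{YQ,NY}. Along a null geodesic parallel to the $i$th axis, the unit vector along the $j$th axis is parallelly propagated. Up to a constant factor, the corresponding tidal component of the Riemann tensor is
\begin{equation}
\mathcal R_{ij}=\frac{\dot H_j+H_j^2-H_iH_j}{a_i^2}.
\end{equation}
By assumption $\mathcal R_{12}$ and $\mathcal R_{13}$ are bounded. Since $d^2a_j/du^2=\mathcal R_{1j}a_j$, both $a_j$ and $da_j/du$ have finite limits at $u=0$, and these limits are not both zero. For $j=2,3$ there are thus two possibilities. Either $a_j\asymp u$, or $a_j$ tends to a positive constant and $H_j\to0$. In all cases $V\to0$ and $\rho\to\infty$.

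Because $H_3\le H_2$, we have $a_3\ge\const\cdot a_2$ in the past. If $a_2$ had a positive limit, so would $a_3$, and then $\bm y\to0$ and $\rho\to0$. Hence
\begin{equation}
a_2\asymp u,\qquad V\ge\const\cdot u^3 .
\end{equation}
The null geodesics along the second axis are then incomplete too, so $\mathcal R_{21}$ is bounded. The difference $\Delta=H_1-H_2$ is bounded by Eq.~\eqref{H12}, and
\begin{equation}
\frac d{dt}(a_1a_2\Delta)=a_1a_2\big(a_2^2\mathcal R_{21}-a_1^2\mathcal R_{12}\big)=O(u^4).
\end{equation}
Integrating from $t=-\infty$ with $dt=du/a_1$ gives
\begin{equation}
\Delta=O(u^2).
\label{upper}
\end{equation}

The field equations do not allow the shear to decay this fast. By Eqs.~\eqref{E}--\eqref{G},
\begin{equation}
0<G_3\le m_3\le\const\cdot W\sum_\mu\frac1{U_\mu}=\const\cdot(E+3W)\le\const\cdot\rho .
\label{mE}
\end{equation}
Therefore
\begin{equation}
\Delta=\frac{c_{12}}{VG_3}\ge\const\cdot V^{w}\ge\const\cdot u^{3\max(w,0)},
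\end{equation}
with positive constants. For $w<2/3$ this contradicts Eq.~\eqref{upper}, which proves (i).

\subsection{Finite cosmic time}

To prove (ii), suppose that $\mathcal K$ is bounded and all $U_\mu$ are bounded away from zero as $t\to t_s$. Then $\rho$ is bounded, so $V$ is bounded away from zero. Since $\ddot a_i/a_i$ is bounded, $a_i$ and $\dot a_i$ have finite limits, and those of $a_i$ are positive. Thus $\dot{\bm H}$ is bounded, and $\bm H$ tends to a point $\bm H_s$ of the open set where $U_\mu>0$ and $\rho>0$.

On this set the constraint defines $\rho(\bm H)$, and the remaining equations are
\begin{equation}
M\dot{\bm H}=\bm f,\qquad\bm f=(\ell+p)\bm 1-\theta\bm P,\qquad\bm 1=(1,1,1).
\end{equation}
The matrix $M(\bm H_s)$ is singular, because otherwise the solution could be continued. Its range contains $\bm f(\bm H_s)$, because $\dot{\bm H}$ is bounded. This vector is nonzero, since the mean of its components is $\Sigma+\rho+p>0$.

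Consider the first integral $\bm J=\rho^{-1/(1+w)}(\bm P-\bar P\bm 1)$. It is a smooth function of $\bm H$ with values in the plane of vectors of zero mean. From $d\rho=-\bm H\cdot d\bm P$ we obtain $d\bm J=\rho^{-1/(1+w)}\Lambda M\,d\bm H$, where
\begin{equation}
\Lambda\bm\xi=\bm\xi-\bar\xi\bm 1+\frac{\bm H\cdot\bm\xi}{\rho+p}\,(\bm P-\bar P\bm 1)
\end{equation}
and $\bar\xi$ is the mean of the components of $\bm\xi$. Since $\bm H\cdot\bm f=\theta(\rho+p)$, we have $\Lambda\bm f=0$. The range of $M(\bm H_s)$ has dimension at most two and contains $\bm f$, so $\Lambda M$ has rank at most one there. The value of $\bm J$ on this solution is therefore a critical value. By Sard's theorem, the critical values of a smooth map form a set of measure zero.

At admissible data $M$ is invertible, and the restriction of $\Lambda$ to the plane has determinant $1+\Sigma/(\rho+p)>0$. So $\bm J$ is a submersion there, and the data that it maps to critical values have measure zero. This proves (ii).

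\subsection{$C=0$: the bound $w<2/3$ is sharp}

Let $\lambda>0$, $\zeta>\zeta_*$ and $C=0$. Then $\ell$ depends only on $x$, as in $f(T)$ gravity \cite{ST}, and Eq.~\eqref{Fried} holds for any shear. By section~III it determines $x\in(0,1/A)$ as a function of $\rho$, and hence of $V$. All $m_k$ and $G_k$ equal $m=-\ell'/3=(\rho-\ell)/(6x)$, where a prime denotes $d/dx$. This is positive because $(\sqrt x\,m)'=\rho'/(6\sqrt x)>0$. The solution is
\begin{equation}
H_i-H_j=\frac{c_{ij}}{Vm},\qquad\Big(\frac{\dot V}V\Big)^2=9x+\frac12\sum_{i<j}(H_i-H_j)^2 .
\end{equation}
Near $x=1/A$, the function $1/E$ is analytic in $\sqrt{U_0}$ with a simple zero. So $x$ and $\rho/m$ are analytic in $1/\rho$, with $x=1/A+O(\rho^{-2})$ and $\rho/m\to6/A$. Consequently $H_i-H_j$ equals $c_{ij}V^w$ times a positive analytic function of $V^{1+w}$.

For $w\ge0$ all $H_i$ and $\dot H_i$ are then bounded. Every solution is past eternal, and all polynomial invariants of its Riemann tensor are bounded. For $0<w<2/3$ it even isotropises towards the past, with $H_i\to A^{-1/2}$. Nevertheless, by Theorem~2(i), any $c_{12}>0$ makes it a curvature singularity. These solutions also violate the null convergence condition: for the null vector $k=e_0+e_3$, the leading term of $R_{\mu\nu}k^\mu k^\nu$ at early times is $3(1+w)A^{-1/2}(H_3-\theta/3)<0$.

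For $w\ge2/3$ we have $a_i\asymp V^{1/3}$, and both $H_i-A^{-1/2}$ and $\dot H_i$ are $O(a_1^2)$. In the comoving frame the Riemann tensor is thus a constant curvature tensor plus a remainder $O(a_1^2)$. Along any causal curve, parallel transport boosts this frame at a rate of at most $\max_i|H_i|$ per unit cosmic time, which equals $H_1$ at early times. The components of a bivector therefore grow at most like $1/a_1$, and the remainder is amplified at most like $1/a_1^2$. The constant curvature part is Lorentz invariant. So there is no curvature singularity, and Theorem~2(i) fails for every $w\ge2/3$.

The same estimate applies to the exactly isotropic solution, whose remainder is $O(\rho^{-2})=O(a^{6(1+w)})$. For dust and radiation the singularity is therefore caused entirely by the shear.

\subsection{$B=0$: Sudden singularities produced by shear}

The model proposed as regular in Ref.~\cite{F13} has $\lambda>0$ and $B=0$, so $C=3(1+\alpha)/\lambda$. The case $\alpha=-1$ was solved above. For every other $\alpha$, scalar singularities occur at a finite cosmic time.

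\medskip\noindent\textbf{Theorem 3.} \emph{Let $\lambda>0$, $B=0$, $C\ne0$ and $w>-1$. There is a nonempty open set of admissible data whose solutions all begin at a finite time, with $\ln a_i$, $H_i$, $\rho$ and $\ln U_\mu$ bounded. Almost all of them begin at a Sudden singularity.}
\medskip

The density changes sign near the Kasner cone $x=0$. We can therefore choose a point with $|\bm H|<\eta$, $\theta>0$, $\rho=0$ and $H_1>H_2>H_3$. We take the admissible data in a small neighbourhood of it, and set $V(t_0)=1$. Then $c_{23}$ and $-\bar P(t_0)$ have uniform positive lower bounds, and Theorem~1 gives a uniform $h$.

\subsubsection{The solution stays in a compact set}

Since $0<U_k<3$, we have $|y_k-x|<2/|C|$. Also $x<1/A$, and some $y_k\ge0$ because $y_1y_2y_3=(H_1H_2H_3)^2$. So $\bm y$ and $W$ are bounded. As in Eq.~\eqref{mE}, $m_1\le\const\cdot E$, and hence
\begin{equation}
\frac{c_{23}}V=(H_2-H_3)G_1\le\frac{y_3-y_2}{H_1}\,m_1\le\const\cdot E .
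\end{equation}
Thus $VE\ge2V_m$ for a uniform constant $V_m\in(0,1)$. Shrink the neighbourhood until $\rho(t_0)$ is so small that $E<\sqrt3$ whenever $V\ge V_m$. Then $V$ cannot reach $V_m$, and $E<\sqrt3$ at all times.

Equation~\eqref{ineq} gives $E\ge2\sqrt{3Q(1-Q)}$, which equals $\sqrt3$ at $Q=1/2$. So $Q>1/2$ at all times. It follows that $U_k>1/9$ and $U_0\ge Q^2/E^2>1/12$. The rates $H_2=y_3/H_1$ and $H_3=y_2/H_1$ are bounded, and $G_1>0$ bounds $H_1$. Hence $\bm H$ stays in a compact subset of the region $U_\mu>0$.

\subsubsection{The solution is not past eternal}

Suppose that it is. Since $\bar P$ is bounded, Eq.~\eqref{Ray} makes $\rho$ integrable. Since $\dot\rho/\rho$ is bounded, $\rho\to0$ and $V\to\infty$ as $t\to-\infty$. There is then a sequence of times $t_n\to-\infty$ with $\theta\le0$. At a limit point of $\bm H(t_n)$,
\begin{equation}
E=1,\qquad P_1=P_2=P_3=\bar P,\qquad\theta\le0,\qquad H_1\ge h,\qquad H_1+H_2\ge0 .
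\end{equation}
We show that no such point exists. The last three conditions give $3x\le H_1H_2-(H_1+H_2)^2<0$. Hence $v\equiv1-1/U_0=A|x|/U_0$ lies in $(0,1)$.

From $H_i\bar P=-(m_jy_j+m_ky_k)$ we obtain $2m_ky_k=\bar P(2H_k-\theta)$. Multiply this by $H_k$ and sum, using $\sum_km_k=3W/U_0$. The result is $6WH_1H_2H_3/U_0=\bar P(\theta^2-12x)$. Since $\theta H_1H_2H_3=\sum_{i<j}y_iy_j\le3x^2$,
\begin{equation}
s=\frac{2\theta\bar P}{\lambda W}=\frac{A\,\theta H_1H_2H_3}{U_0(\theta^2-12x)}\le\frac v4 .
\end{equation}
Now $\sum_k1/U_k=3+v-s$, so the first inequality in Eq.~\eqref{ineq} gives
\begin{equation}
E=\frac{Q(1-s)}{\sqrt{1-v}}\ge\frac{3(1-s)}{(3+v-s)\sqrt{1-v}}
\ge\frac{1-v/4}{(1+v/4)\sqrt{1-v}}>\frac{1-v/2}{\sqrt{1-v}}>1 .
\end{equation}
The second inequality holds because the preceding expression decreases with $s$. This contradicts $E=1$.

The solution therefore begins at a finite time, with the stated bounds. By Theorem~2(ii), $\mathcal K$ is unbounded for almost all of these data. As $\bm H$ is bounded, $\dot{\bm H}$ must be unbounded. This proves Theorem~3.

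\subsection{Closed universes}

Finally, we show that Theorem~1 does not extend to positive spatial curvature. Curved FLRW models of this theory were introduced in Refs.~\cite{frames,F13}, and Ref.~\cite{F13} reports a bounce in an open one. We take $e^i=a(t)\sigma^i$, where $d\sigma^i=\sum_{j,k}\epsilon_{ijk}\sigma^j\wedge\sigma^k$ on the unit three-sphere. The extra torsion ${T^i}_{jk}=2\epsilon_{ijk}/a$ adds $2/a^2$ to the spatial entries of the first two tensors in Eq.~\eqref{F}, and adds $6/a^2$ to $T$. For $B=0$,
\begin{equation}
U_0=Z-AH^2,\qquad Z=1+\frac{12\gamma}{\lambda a^2},\qquad U_k=U=1+\frac{4(1-\gamma)}{\lambda a^2}.
\end{equation}
The constraint $E=W-H\,\partial W/\partial H$ becomes
\begin{equation}
U_0=\frac{Z^2U^3}{E^2},\qquad AH^2=Z\Big(1-\frac{ZU^3}{E^2}\Big).
\end{equation}
The spatial equation follows from this and energy conservation where $H\ne0$, and by continuity at turning points.

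Take $\lambda>0$, $0<\gamma<1$ and dust, $\rho=\rho_0/a^3$. Then $H^2>0$ exactly when $\rho_0>\mu(a)\equiv\frac\lambda2a^3(\sqrt{ZU^3}-1)$. The function $\mu$ grows like $a$ at large $a$ and like $1/a$ at small $a$. If $\rho_0>\min\mu$ is not one of its finitely many critical values, $a(t)$ oscillates smoothly between two simple turning points, with all $U_\mu>0$. This periodic universe has bounded curvature and is geodesically complete.

\section{Conclusions}

Singular cosmologies of Born-Infeld determinantal gravity were known for special parameter values \cite{BCC,Jana,YZL}. We have classified the flat FLRW models for all values. A de Sitter stage occurs exactly when $\lambda>0$ and $\beta-\alpha>\zeta_*\simeq0.529$. The Big Freeze requires the single value $\beta-\alpha=3$, whereas Sudden singularities fill open regions for both signs of $\lambda$.

Our main result is that even the de Sitter region is not regular. For all parameters, a Bianchi I universe with a low energy expanding stage is past incomplete if $\rho>0$ and $\rho+p\ge0$. For $-1<w<2/3$, which includes dust and radiation, almost every such universe begins at a curvature singularity or where the determinant in the action degenerates. The bound on $w$ is optimal, and closed universes can avoid incompleteness altogether.

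These results concern the diagonal frame, which extends the one used in Refs.~\cite{F13,BCC}. The theory is not locally Lorentz invariant, so other frames define a separate problem. For general $C\ne0$ we have not determined which alternative of Theorem~2 a given solution follows. Nor have we studied continuations of lower regularity, which geodesics admit at Sudden singularities \cite{FJL}.

\end{document}
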